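\documentclass[11pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Vol}{\mathrm{Vol}}

\title[Invariance of Relative Entropy in Hyperbolic Space]{A Short Proof of the Invariance of Relative Entropy in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yao proved that two minimal hypersurfaces in $\Hy^{n+1}$ that are $C^{n,\alpha}$ up to a common ideal boundary have a finite relative entropy, which is independent of the boundary defining function and equals the difference of their renormalized areas. We give a short proof that uses only calculus. One further integration by parts lowers the regularity to $C^n$, and so confirms a conjecture of Yao on the existence of the renormalized area.
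\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq2$. We realize the hyperbolic space $\Hy^{n+1}$ as
\[
\{(\mathbf{x},y)\in\R^n\times\R:\ y>0\},\qquad g_P=y^{-2}g_{\R^{n+1}}.
\]
Adding the \textit{ideal boundary} $\partial_\infty\Hy^{n+1}=(\R^n\times\{0\})\cup\{\infty\}$ produces a closed ball $\overline{\Hy}^{n+1}$. A positive function $r$ on $\Hy^{n+1}$ is a \textit{boundary defining function} if $r^2g_P$ extends to a smooth metric on this ball. In particular, $r=ye^{\omega}$ with $\omega$ smooth on $\{y\geq0\}$.

The hyperbolic area of a hypersurface $\Sigma$ is $\int_\Sigma y^{-n}d\mathcal{H}^n$, where $\mathcal{H}^n$ is the Euclidean Hausdorff measure, and $\Sigma$ is minimal when it is stationary for this area. For the existence and boundary regularity of minimal hypersurfaces with a prescribed ideal boundary, see \cite{Anderson}, \cite{HardtLin}, \cite{Lin}, \cite{Tonegawa} and \cite{HanJiang}.

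Such hypersurfaces have infinite area. Following Graham--Witten \cite{GW}, one truncates them and looks for an expansion
\begin{equation}\label{expansion}
\Vol_\epsilon(\Sigma;r):=\int_{\Sigma\cap\{r\geq\epsilon\}}y^{-n}d\mathcal{H}^n=\sum_{j=0}^{n-2}\frac{c_j}{\epsilon^{n-1-j}}+c_{n-1}\log\frac1\epsilon+c_n+o(1)
\end{equation}
as $\epsilon\to0^+$. The \textit{renormalized area} is $\mathcal{A}(\Sigma;r):=c_n$. For the special defining functions of \cite{GW}, the $c_j$ with $j<n$ odd vanish. We allow every $r$, so we keep all the terms. The renormalized area has been studied further by Alexakis--Mazzeo \cite{AM}, Bernstein \cite{Bernstein} and Marx-Kuo \cite{MarxKuo}, among others.

Adapting a notion of Bernstein--Wang \cite{BW}, Yao \cite{Yao} defined the \textit{relative entropy} of two minimal hypersurfaces with the same ideal boundary to be
\begin{equation}\label{entropy}
E^{(r)}_{rel}[\Sigma',\Sigma]:=\lim_{\epsilon\to0^+}\Big(\Vol_\epsilon(\Sigma';r)-\Vol_\epsilon(\Sigma;r)\Big).
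\end{equation}
Our purpose is to give a short proof of the main result about it, \cite[Theorem 1.1]{Yao}.

\begin{thm}[Yao]\label{main}
Let $0<\alpha<1$, and let $\Sigma,\Sigma'\subset\Hy^{n+1}$ be minimal hypersurfaces that are $C^{n,\alpha}$-asymptotic to the same $M\subset\partial_\infty\Hy^{n+1}$ (Definition \ref{asymptotic}). For every boundary defining function $r$, the limit \eqref{entropy} exists and is finite, and its value $E_{rel}[\Sigma',\Sigma]$ does not depend on $r$. Both hypersurfaces have an expansion \eqref{expansion}, and
\[
E_{rel}[\Sigma',\Sigma]=\mathcal{A}(\Sigma';r)-\mathcal{A}(\Sigma;r).
\]
\end{thm}

There are two earlier approaches. Yao uses a barrier and the maximum principle to trap $\Sigma'$ in a thin neighborhood of $\Sigma$. An approximate calibration on that neighborhood then gives the existence of the limit, and a second use of it compares two defining functions. The other approach works with boundary expansions. For smooth data and special defining functions, Graham--Witten \cite[Section 2]{GW} showed that the divergent terms of \eqref{expansion} are local integrals over $M$, and that so is the change in $c_n$ when $r$ is changed. These two facts imply the theorem in their setting. Sorce \cite[Section 3]{Sorce} reached the same conclusion in this way for extremal surfaces in asymptotically anti-de Sitter spacetimes.

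Our proof subtracts the two area elements before anything is expanded. The hypersurfaces agree to order $n$ along $M$, so the difference of their area elements is absolutely integrable. The relative entropy is the integral of this difference, and $r$ does not appear in it. We need no barrier or calibration and no normal form for the metric. We never identify the coefficients of \eqref{expansion}, and we never compare two defining functions.

Two of the steps are not new, and we prove them so that the argument is complete. The order of contact (Lemma \ref{contact}) comes from the recursion in \cite[Section 2]{GW} and \cite[Lemma 3.3]{Yao}. The existence of \eqref{expansion} (Lemma \ref{taylor}) is Yao's argument written in coordinates. The simplification is Proposition \ref{limit}, which replaces both \cite[Theorem 3.1]{Yao} and \cite[Lemma 3.4]{Yao}. Yao's calibration also handles non-minimal competitors, and leads to results on weighted entropy and mean curvature flow. We do not treat those here.

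Yao conjectured that $C^n$ regularity should be enough for the renormalized area to exist, as is the case for $n=2$ by \cite{AM}. We prove this in Section \ref{sec:Cn}, which is not needed for Theorem \ref{main}.

\begin{thm}\label{Cn}
All the conclusions of Theorem \ref{main} hold when $\Sigma$ and $\Sigma'$ are only $C^n$-asymptotic to $M$. In particular, every $C^n$-asymptotic minimal hypersurface has a renormalized area relative to every boundary defining function.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite[Definition 2.1]{Yao}, and spell out the compactness that is implicit there.

\begin{defn}\label{asymptotic}
A hypersurface $\Sigma\subset\Hy^{n+1}$ is \textit{$C^{k,\alpha}$-asymptotic} to $M\subset\partial_\infty\Hy^{n+1}$ if $\overline\Sigma=\Sigma\cup M$ is a compact embedded $C^{k,\alpha}$ hypersurface of $\overline{\Hy}^{n+1}$ with boundary $M$. The term \textit{$C^k$-asymptotic} is defined in the same way.
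\end{defn}

From now on, $\Sigma$ and $\Sigma'$ are minimal and at least $C^n$-asymptotic to $M$. After an isometry, $\infty\notin M$. In terms of a Euclidean unit normal $\nu$ and the Euclidean mean curvature vector $H\nu$, minimality reads $yH=-n\,\nu\cdot\partial_y$. Since $H$ is bounded, $\nu\cdot\partial_y=0$ on $M$. So both hypersurfaces have the tangent plane $T_pM\oplus\R\partial_y$ at each $p\in M$.

Choose Euclidean coordinates $\mathbf{x}=(x,z)\in\R^{n-1}\times\R$ centered at $p$ in which this plane is $\{z=0\}$, and let $B=\{|x|<\delta\}$. For small $\delta$, inside the box $B\times(-\delta,\delta)\times[0,\delta)$ we have
\[
\overline\Sigma=\{z=u(x,y)\},\qquad\overline{\Sigma'}=\{z=v(x,y)\},\qquad u(\cdot,0)=v(\cdot,0).
\]
The functions $u$ and $v$ are defined on $Q=\overline B\times[0,\delta]$ and are as regular as the hypersurfaces. Each solves the Euler--Lagrange equation of $\int y^{-n}\sqrt{1+|Du|^2}\,dx\,dy$, namely
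\begin{equation}\label{mse}
n\,u_y=y\,G,\qquad G:=\sum_{i,j}\Big(\delta_{ij}-\frac{u_iu_j}{1+|Du|^2}\Big)u_{ij}\in C^{n-2}(Q).
\end{equation}
Here $D$ and the indices $i,j$ refer to all $n$ variables $(x,y)$.

Cover $M$ by finitely many boxes. For each box choose a smooth function $\chi$ on $\{y\geq0\}$, compactly supported in the box, so that $\chi_0:=1-\sum\chi$ vanishes near $M$. None of these choices involves $r$. In each box, put
\[
F_u=\chi(x,u,y)\sqrt{1+|Du|^2},\qquad\rho_u=r(x,u,y).
\]
As $r=ye^\omega$, the function $\rho_u$ is comparable to $y$ on $Q$, and $\partial_y\rho_u$ has a positive lower bound near $\{y=0\}$. Hence, for small $\epsilon\geq0$, the equation $\rho_u(x,y)=\epsilon$ has a unique solution $y=Y_u(x,\epsilon)$. This solution is comparable to $\epsilon$, and it is as regular as $u$ by the implicit function theorem. For small $\epsilon>0$ we therefore have
\begin{equation}\label{local}
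\Vol_\epsilon(\Sigma;r)=\int_\Sigma\chi_0\,y^{-n}d\mathcal{H}^n+\sum_{\text{boxes}}V_\epsilon(u),\qquad V_\epsilon(u):=\int_B\int_{Y_u(x,\epsilon)}^\delta y^{-n}F_u\,dy\,dx.
\end{equation}
The first term is finite and depends on neither $\epsilon$ nor $r$. The same formula holds for $\Sigma'$, with $v$ in place of $u$. So it is enough to work in one box. Below, $C$ denotes constants independent of $x$, $y$ and $\epsilon$.

\section{The Existence and Invariance of Relative Entropy}\label{sec:main}

This section contains the proof of Theorem \ref{main}. We begin with the order of contact of the two graphs, for which $C^n$ regularity suffices.

\begin{lem}\label{contact}
All derivatives of $v-u$ of order at most $n$ vanish on $\{y=0\}$.
\end{lem}

\begin{proof}
We show by induction on $k\leq n$ that $u(\cdot,0)$ determines the derivatives of $u$ of order at most $k$ on $\{y=0\}$. For $k=1$ this holds because $u_y(\cdot,0)=0$. Let $2\leq k\leq n$. A derivative of order $k$ that contains an $x$-derivative is determined by the inductive hypothesis, so only $\partial_y^ku$ is in question. Comparing the Taylor coefficients of $y^{k-1}$ in \eqref{mse} gives
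\[
n\,\partial_y^ku=(k-1)\,\partial_y^{k-2}G\qquad\text{on }\{y=0\}.
\]
The coefficient of $u_{yy}$ in $G$ equals $1$ on $\{y=0\}$. So, by the Leibniz rule, $\partial_y^{k-2}G$ is there the sum of $\partial_y^ku$ and an expression in derivatives that are already determined. Thus $(n+1-k)\,\partial_y^ku$ is determined, and $n+1-k\neq0$.
\end{proof}

Next, we compute the limit \eqref{entropy} in a box.

\begin{prop}\label{limit}
If $u,v\in C^{n,\alpha}(Q)$, then $y^{-n}(F_v-F_u)$ is absolutely integrable on $Q$, and
\[
V_\epsilon(v)-V_\epsilon(u)=\int_Qy^{-n}(F_v-F_u)\,dx\,dy+O(\epsilon^\alpha).
\]
\end{prop}

\begin{proof}
Lemma \ref{contact} and Taylor's theorem give $|v-u|\leq Cy^{n+\alpha}$ and $|Dv-Du|\leq Cy^{n-1+\alpha}$. Hence
\begin{equation}\label{close}
y^{-n}|F_v-F_u|\leq Cy^{\alpha-1},\qquad|\rho_v-\rho_u|\leq Cy^{n+\alpha}.
\end{equation}
The first inequality proves integrability. Write $Y_u,Y_v$ for $Y_u(x,\epsilon),Y_v(x,\epsilon)$. Then
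\begin{equation}\label{split}
V_\epsilon(v)-V_\epsilon(u)=\int_B\int_{Y_v}^\delta y^{-n}(F_v-F_u)\,dy\,dx+\int_B\int_{Y_v}^{Y_u}y^{-n}F_u\,dy\,dx.
\end{equation}
Since $Y_v\leq C\epsilon$, the first term is within $C\epsilon^\alpha$ of the integral over $Q$. For the second term, the lower bound on $\partial_y\rho_u$ and the identity $\rho_u(x,Y_u)=\epsilon=\rho_v(x,Y_v)$ give
\begin{equation}\label{gap}
|Y_u-Y_v|\leq C\,|\rho_u(x,Y_u)-\rho_u(x,Y_v)|=C\,|\rho_v-\rho_u|(x,Y_v).
\end{equation}
By \eqref{close}, this is at most $C\epsilon^{n+\alpha}$. Between $Y_v$ and $Y_u$ we have $y^{-n}|F_u|\leq C\epsilon^{-n}$, so the second term is $O(\epsilon^\alpha)$.
\end{proof}

It remains to see that the renormalized areas are defined.

\begin{lem}\label{taylor}
If $u\in C^{n,\alpha}(Q)$, then $V_\epsilon(u)$ has an expansion of the form \eqref{expansion}.
\end{lem}

\begin{proof}
Fix a small $\epsilon_1>0$ and substitute $y=Y_u(x,s)$, so that $y=se^{-\omega}$ with $\omega$ evaluated on the graph. This gives
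\[
V_\epsilon(u)=V_{\epsilon_1}(u)+\int_\epsilon^{\epsilon_1}s^{-n}f(s)\,ds,\qquad f(s)=\int_B\frac{e^{n\omega}F_u}{\partial_y\rho_u}\big(x,Y_u(x,s)\big)\,dx.
\]
The function $f$ is $C^{n-1,\alpha}$ on $[0,\epsilon_1]$, so it is a polynomial of degree at most $n-1$ plus $O(s^{n-1+\alpha})$. The polynomial integrates to terms of the required form. The remainder contributes a constant plus $O(\epsilon^\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{local} and Proposition \ref{limit}, the limit \eqref{entropy} exists and equals
\[
\int_{\Sigma'}\chi_0\,y^{-n}d\mathcal{H}^n-\int_\Sigma\chi_0\,y^{-n}d\mathcal{H}^n+\sum_{\text{boxes}}\int_Qy^{-n}(F_v-F_u)\,dx\,dy.
\]
This number is finite and does not involve $r$. By \eqref{local} and Lemma \ref{taylor}, both $\Sigma$ and $\Sigma'$ have an expansion \eqref{expansion}. The difference of the two expansions has a finite limit. So their divergent terms cancel, and the limit is $\mathcal{A}(\Sigma';r)-\mathcal{A}(\Sigma;r)$.
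\end{proof}

\begin{rem}
The same proof applies to $n$-dimensional minimal submanifolds of any codimension. Minimality says that $y$ times the Euclidean mean curvature vector is $-n(\partial_y)^\perp$, so the submanifolds are again vertical along $M$. The function $u$ becomes vector valued. With $g_{ij}=\delta_{ij}+u_i\cdot u_j$, one takes $G=\sum g^{ij}u_{ij}$ in \eqref{mse} and replaces $\sqrt{1+|Du|^2}$ by $\sqrt{\det g}$. Nothing else changes.
\end{rem}

\section{Renormalized Area under $C^n$ Regularity}\label{sec:Cn}

We now prove Theorem \ref{Cn}, so $u$ and $v$ are only in $C^n(Q)$. The Taylor remainders used above are then $o(y^{n-1})$, which need not be integrable against $y^{-n}$. They improve once we integrate in $x$.

\begin{lem}\label{gain}
Let $h_u(y)=\int_BF_u(x,y)\,dx$. Then $h_u=P_u+O(y^n)$ for a polynomial $P_u$ of degree at most $n-1$.
\end{lem}

\begin{proof}
Put $\phi=\chi(x,u,y)$ and $W=\sqrt{1+|Du|^2}$. Then $W_y=(D_xu\cdot D_xu_y+u_yu_{yy})/W$. Since $\phi$ vanishes for $x$ near $\partial B$, an integration by parts in $x$ gives
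\[
h_u'(y)=\int_B\phi_yW\,dx+\int_Bu_y\left(\frac{\phi\,u_{yy}}{W}-\mathrm{div}_x\frac{\phi\,D_xu}{W}\right)dx.
\]
The first integrand is $C^{n-1}$. In the second, the bracket is $C^{n-2}$, and $u_y=yG/n$ with $G\in C^{n-2}$ by \eqref{mse}. So $h_u'=h_1+yh_2$ with $h_1\in C^{n-1}$ and $h_2\in C^{n-2}$. By Taylor's theorem, $h_u'$ is a polynomial of degree at most $n-2$ plus $O(y^{n-1})$. Integrating in $y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cn}]
We first establish the expansion. Split the inner integral in $V_\epsilon(u)$ at $y=\epsilon$, and put $y=\epsilon t$ in the part between $Y_u$ and $\epsilon$:
\[
V_\epsilon(u)=\int_\epsilon^\delta y^{-n}h_u(y)\,dy+\epsilon^{1-n}\int_B\int_{Y_u/\epsilon}^1t^{-n}F_u(x,\epsilon t)\,dt\,dx.
\]
By Lemma \ref{gain}, the first term has an expansion of the form \eqref{expansion}. The ratio $Y_u/\epsilon$ is the value of $e^{-\omega}$ at the point $(x,u(x,Y_u),Y_u)$, so it is positive and $C^n$ up to $\epsilon=0$. As $F_u\in C^{n-1}$, the double integral is a $C^{n-1}$ function of $\epsilon$ up to $\epsilon=0$. It is therefore a polynomial of degree at most $n-1$ plus $o(\epsilon^{n-1})$, and the second term also has an expansion of the form \eqref{expansion}. The same holds for $v$.

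Next we find the limit. Lemma \ref{contact} now gives, uniformly in $x$,
\[
F_v-F_u=o(y^{n-1}),\qquad\rho_v-\rho_u=o(y^n).
\]
By \eqref{gap}, $Y_u-Y_v=o(\epsilon^n)$, so the second term of \eqref{split} is $o(1)$. In the first term, the integrand is $o(1/\epsilon)$ between $Y_v$ and $\epsilon$, and $|Y_v-\epsilon|\leq C\epsilon$. So we may replace the lower limit $Y_v$ by $\epsilon$, and we obtain
\[
V_\epsilon(v)-V_\epsilon(u)=\int_\epsilon^\delta y^{-n}(h_v-h_u)\,dy+o(1).
\]
Since $h_v-h_u=o(y^{n-1})$, the polynomials $P_u$ and $P_v$ of Lemma \ref{gain} coincide. Hence $y^{-n}(h_v-h_u)$ is bounded, and the right-hand side tends to a finite limit that does not involve $r$. Summing over the boxes, we conclude as in the proof of Theorem \ref{main}. The last assertion follows by taking $\Sigma'=\Sigma$.
\end{proof}

\end{document}
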